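\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Res}[Thm]{Result}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{remark}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rmk}[Thm]{Remark}
\newtheorem*{Problem}{Problem}

\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\con}{con}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\diag}{diag}
\def\mS{\mathcal S}
\def\mT{\mathcal T}
\def\mF{\mathcal F}

\begin{document}

\title[The finite basis problem for semigroups of matrices]{Zimin words and the finite basis problem\\ for semigroups of matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a semigroup of matrices over a commutative ring for which all Zimin words are isoterms either satisfies no nontrivial identity or has no finite identity basis. The same holds for every multiplicative subsemigroup of a PI-ring, and for every subsemigroup of a semigroup of finite height whose subgroups are locally residually finite. For finite semigroups this is a theorem of Sapir from 1987. As applications, we solve the finite basis problem for the monoids of all triangular matrices with diagonal entries $0$ and $1$ in characteristic zero, and for the semigroup identities of finitely generated residually finite groups. Identities involving an involution or the Drazin inverse are also treated.
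\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

The Finite Basis Problem asks which semigroups have a finite set of identities from which all their other identities follow. Among finite semigroups, the best known general obstruction is the one found by Sapir \cite{Sapir}. It involves the \emph{Zimin words}
\[
Z_1:=x_1,\qquad Z_{n+1}:=Z_nx_{n+1}Z_n.
\]
If a finite semigroup satisfies no nontrivial identity having a Zimin word as one side (that is, if all Zimin words are \emph{isoterms} for it), then it has no finite identity basis.

For infinite semigroups this statement is false, as the semigroups free in the variety defined by $x^2\bumpeq x^3$ show. Its conclusion has nevertheless been established for a number of infinite monoids of geometric or linear origin. These include the Kauffman monoids \cite{ACHLV}, a monoid of triangular $3\times3$ matrices \cite{Volkov}, and the cobordism and annular monoids studied by Auinger and Volkov \cite{AV}. All these proofs rely on a criterion from \cite{ACHLV}, which refines an argument in \cite{SV}. One finds a suitable finite quotient of the monoid, analyzes the inverse images of its idempotents, and concludes that certain nil semigroups in the variety are locally finite. The quotient has to be found anew for each family, and the method has its limits. For example, the case $n\ge4$ of the triangular monoids just mentioned is left open by Hu, Luo and Volkov \cite[Table 1]{HLV}, and their varieties do contain infinite finitely generated nil semigroups (Remark~\ref{rmk:fibonacci}).

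A common pattern is visible in the results of \cite{AV}. Each monoid shown there to have all Zimin words as isoterms is either non-finitely based or satisfies no nontrivial identity at all. The purpose of the present paper is to show that this pattern is a general law. Our main result, Theorem~\ref{thm:main}, implies the following.
\begin{quote}
\emph{Let $\mS$ be any semigroup of matrices over a commutative ring or, more generally, any multiplicative subsemigroup of a PI-ring. If all Zimin words are isoterms for $\mS$, then $\mS$ is finitely based if and only if it satisfies no nontrivial identity.}
\end{quote}
No finiteness assumption is made on $\mS$ or on the ring. There is also a version without rings, for subsemigroups of semigroups in which the chains of principal one-sided ideals have bounded length and the subgroups are locally residually finite. Finite semigroups are linear, and so are the monoids of $2$-cobordisms \cite{GPT}. Hence Sapir's theorem for finite semigroups and the theorem on $2\mathfrak{Cob}_n$ in \cite{AV} are instances of one statement.

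The proof replaces local finiteness by a count. We show that a finitely based variety with all Zimin words as isoterms has a large and flexible supply of further isoterms, produced by what we call \emph{towers} of substitutions. We then show that each semigroup under consideration that satisfies a nontrivial identity must equate two of these words.

Several ingredients have a history. Towers are modeled on the fixed substitution used in \cite{Sapir}, and Theorem~\ref{thm:isoterms} extends Sapir's lemma about that substitution to varying alphabets and block lengths. The deletion of free sets of letters goes back to Bean, Ehrenfeucht and McNulty \cite{BEM} and to Zimin \cite{Zimin}. The device of iterating a construction so that words, once equal, stay equal is Mal'cev's \cite{Malcev}. Descent on the rank is a standard tool in Okni\'nski's theory of linear semigroups and their identities \cite{Okninski}. The passage to involutions follows the idea of \cite{ADV}.

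The paper is organized as follows. Section~\ref{sec:pre} fixes the terminology and lists the results from group theory and ring theory that we quote. In Section~\ref{sec:towers} we introduce towers and prove that they yield isoterms. In Section~\ref{sec:fusible} we construct identities between such words. Section~\ref{sec:fbp} contains the main theorem, its applications, and its versions with an additional unary operation.

\section{Prerequisites on the Finite Basis Problem}\label{sec:pre}

\subsection{Identities and isoterms}
Morphisms are written on the right of their arguments and composed from left to right. We fix a set $X=\{x_1,x_2,\dots\}$ of \emph{letters}, or \emph{variables}; an \emph{alphabet} is a finite subset of $X$. A \emph{substitution} is an endomorphism of the free semigroup $X^+$, so it never erases a letter. The set of letters of a word $w$ is denoted by $\con(w)$, and $w$ is \emph{linear} if no letter occurs in it twice.

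An identity $u\bumpeq v$ is \emph{nontrivial} if $u\ne v$, and \emph{balanced} if every letter occurs equally often in $u$ and $v$. A semigroup with an element of infinite order satisfies only balanced identities. Every nontrivial identity $u\bumpeq v$ implies a nontrivial balanced one, namely $uzv\bumpeq vzu$ with a fresh letter $z$. The variety generated by $\mS$ is denoted by $\var\mS$. A variety has \emph{infinite axiomatic rank} if it cannot be defined by identities in a bounded number of variables; such a variety is non-finitely based.

A word $w$ is an \emph{isoterm} for a semigroup or a variety if no nontrivial identity $w\bumpeq w'$ holds in it. Birkhoff's completeness theorem \cite[Chapter II]{BS} gives the following test. A word $w$ is an isoterm for the variety defined by a set $\Sigma$ of identities if and only if $u\varphi=v\varphi$ whenever $u\bumpeq v$ or $v\bumpeq u$ is in $\Sigma$ and $\varphi$ is a substitution such that $u\varphi$ is a factor of $w$.

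\subsection{Semigroups of finite height}
We use Green's relations $\mathcal R,\mathcal L,\mathcal H$, and the fact that an $\mathcal H$-class containing two elements and their product is a group \cite{Howie}. A semigroup $\mT$ has \emph{finite height} if the lengths of all chains of principal right ideals and of all chains of principal left ideals of $\mT$ are bounded. For $x\in\mT$, let $h_R(x)$ be the greatest length of a strictly descending chain of principal right ideals that starts at $x\mT^1$. Define $h_L(x)$ dually, and put $\rk x:=h_R(x)+h_L(x)$.

\begin{Lemma}\label{lem:rank}
Let $\mT$ have finite height and let $x,y\in\mT$. Then $\rk(xy)\le\min\{\rk x,\rk y\}$. If $\rk(xy)=\rk x$, then $xy\mathrel{\mathcal R}x$; if $\rk(xy)=\rk y$, then $xy\mathrel{\mathcal L}y$.
\end{Lemma}
\begin{proof}
Clearly $h_R(xy)\le h_R(x)$, with equality only if $xy\mathrel{\mathcal R}x$. A chain starting at $xy\mT^1$ has the form $xy\mT^1\supsetneq xyz_1\mT^1\supsetneq xyz_1z_2\mT^1\supsetneq\cdots$. The chain $y\mT^1\supseteq yz_1\mT^1\supseteq\cdots$ is then strict as well, so $h_R(xy)\le h_R(y)$. These facts and their duals give the lemma.
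\end{proof}

\subsection{Groups and rings}
A group is \emph{locally residually finite} if each of its finitely generated subgroups is residually finite.

\begin{Res}\label{res:groups}
\begin{enumerate}
\item A finitely generated residually finite group that satisfies a nontrivial semigroup identity is nilpotent-by-finite \textup{\cite{SS,BMM}}.
\item A finitely generated nilpotent-by-finite group has polynomial growth \textup{\cite{Wolf}}.
\item For each $c$, the nilpotent groups of class at most $c$ satisfy a common nontrivial semigroup identity \textup{\cite{Malcev}}.
\end{enumerate}
\end{Res}

Rings are associative and have an identity element. A \emph{PI-ring} is a ring satisfying a polynomial identity with integer coefficients in which some monomial of highest degree has coefficient $1$. Matrix rings over commutative rings and PI-algebras over fields are examples.

\begin{Res}\label{res:rings}
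Let $R$ be a finitely generated PI-ring and $N$ its nil radical. Then $N$ is nilpotent \textup{\cite{Braun}}, and $R/N$ embeds into a matrix ring over a commutative ring \textup{\cite[\S13.4]{MR}}.
\end{Res}

We also need two facts of commutative algebra. A finitely generated commutative ring $C$ is residually finite. Moreover, $C$ embeds into a commutative Artinian ring: take a primary decomposition $0=\bigcap\mathfrak q_i$ and localize each $C/\mathfrak q_i$ at its unique minimal prime.

\begin{Lemma}\label{lem:artinian}
If $C$ is a commutative Artinian ring, then the multiplicative semigroup $M_d(C)$ has finite height and its subgroups are locally residually finite.
\end{Lemma}
\begin{proof}
Principal one-sided ideals are $C$-submodules of $M_d(C)$, which has finite length. A finitely generated subgroup lies in $M_d(C_0)$ for a finitely generated subring $C_0$ of $C$, and the semigroup $M_d(C_0)$ is residually finite.
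\end{proof}

\section{Towers of substitutions}\label{sec:towers}

Throughout this section, $k$ is a fixed positive integer and $r:=k+3$.

\subsection{Rigid morphisms and towers}

\begin{Def}
Let $A$ and $B$ be alphabets. A morphism $\gamma\colon B^+\to A^+$ is \emph{$k$-rigid} if the words $b\gamma$, $b\in B$, called \emph{blocks}, have a common length $\ell$ and the following conditions hold.
\begin{enumerate}
\item[(R1)] All occurrences of a given letter in the blocks are at the same position. We call this position the \emph{column} of the letter.
\item[(R2)] There are $k+1$ columns $j$ with $1<j<\ell$, called \emph{key columns}, such that $b$ is determined by the letters of $b\gamma$ in columns $j-1$ and $j$, and is also determined by the letters of $b\gamma$ in columns $j$ and $j+1$.
\end{enumerate}
A \emph{$k$-tower} is a product of $m\ge0$ $k$-rigid morphisms.
\end{Def}

A $k$-tower sends distinct letters to distinct words of equal length. The restriction of a $k$-rigid morphism to a subalphabet of $B$ is again $k$-rigid.

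We use only one kind of rigid morphism. Let $w,w'$ be possibly empty words over $A$ such that $ww'$ is linear. Suppose that $A$ contains $rn$ further distinct letters $a_{i,s}$, where $1\le i\le r$ and $1\le s\le n$. Identify $B$ with $\{1,\dots,n\}^2$ and set
\begin{equation}\label{eq:standard}
(s,t)\gamma:=w\cdot a_{1,s}\,a_{2,t}\,a_{3,s}\,a_{4,t}\cdots\,\cdot w',
\end{equation}
where the middle part has $r$ letters whose second indices alternate. Any two adjacent letters of the middle part determine $(s,t)$. Hence $\gamma$ is $k$-rigid, the key columns being those of the letters $a_{i,s}$ with $2\le i\le r-1$.

Fix an alphabet $Q=Q_k$ with $r^3$ letters, and let $\Theta=\Theta_k$ be the monoid of all $k$-towers $Q^+\to Q^+$. A morphism defined on $Q^+$ is called \emph{flat} if it takes the same value at all letters of $Q$. Since towers send letters to words of equal length,
\begin{equation}\label{eq:persist}
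\text{if $\rho$ is flat and $\theta\in\Theta$, then $\theta\rho$ is flat.}
\end{equation}

\begin{Lemma}\label{lem:count}
Let $\rho$ be a morphism from $Q^+$ to a semigroup. Suppose that the number of values of $\rho$ on the words of length $L$ is bounded by a polynomial in $L$. Then $\theta\rho$ is flat for some $\theta\in\Theta$.
\end{Lemma}
\begin{proof}
With $w$ and $w'$ empty, \eqref{eq:standard} produces $r^{2e-2}$ blocks of length $r$ from an alphabet of $r^e$ letters. Starting with $Q$ and repeating this $m$ times, we get a $k$-tower $B^+\to Q^+$ with $|B|=r^{2^m+2}$ that sends letters to words of length $r^m$. On these words $\rho$ takes at most $r^{cm}$ values, for a constant $c$ and all $m\ge1$. If $2^m+2\ge cm+3$, then some $r^3$ of the words have the same value. Restrict the tower to the corresponding letters of $B$ and identify these letters with $Q$.
\end{proof}

\begin{Lemma}\label{lem:kappa}
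There exist $\kappa\in\Theta$, letters $c,c'\in Q$ and a set $Q_0\subseteq Q$ such that each word $a\kappa$, $a\in Q$, has length at least $2$, starts with $c$, ends with $c'$, and has $\con(a\kappa)=Q_0$.
\end{Lemma}
\begin{proof}
Let $\gamma_1\colon B^+\to Q^+$ be given by \eqref{eq:standard} with $n=r^2-1$, $w=c$ and $w'=c'$, where $c,c'$ are distinct letters of $Q$. This is possible because $rn+2\le r^3$. Let $Q_0$ be the set of letters that occur in the blocks of $\gamma_1$. Each of them occurs in the block of some diagonal letter $(s,s)$.

Since $r\ge4$, the alphabet $B$ has $n^2-n\ge r^3$ non-diagonal letters. Apply \eqref{eq:standard} over $B$, with $w$ the product of all diagonal letters, $w'$ empty, and $r^3$ non-diagonal letters as the $a_{i,s}$. Keeping $r^3$ of the $r^4$ resulting blocks gives a $k$-rigid morphism $\gamma_2\colon Q^+\to B^+$. Then $\kappa:=\gamma_2\gamma_1$ is as required.
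\end{proof}

\subsection{Tight pairs}
We call a non-empty word $u$ \emph{unavoidable} if $u\psi$ is a factor of a Zimin word for some substitution $\psi$. A pair $(u,v)$ of words, with $u$ non-empty, is \emph{tight} if $u\psi=v\psi$ for every such substitution $\psi$. If all Zimin words are isoterms for a variety, then $(u,v)$ is tight for every identity $u\bumpeq v$ of that variety. If $(u,v)$ is tight, then so is $(u\sigma,v\sigma)$ for every substitution $\sigma$.

Let $\eta$ be the substitution $x_t\mapsto x_1x_{t+1}$. Then $(Z_n\eta)x_1=Z_{n+1}$. In particular, if $w$ is a factor of $Z_n$, then $(w\eta)x_1$ is a factor of $Z_{n+1}$. Also, of any two adjacent letters in a Zimin word, exactly one is $x_1$.

\begin{Lemma}\label{lem:linear}
A linear word $u$ is unavoidable, and $v=u$ for every tight pair $(u,v)$.
\end{Lemma}
\begin{proof}
Let $u=y_1\cdots y_n$. Put $y_i\psi:=x_iZ_{i-1}$, where $Z_0$ is empty, and send all other letters to $x_{n+1}$. Then $u\psi=Z_n$, so $v\psi=Z_n$ and $\con(v)\subseteq\con(u)$. The words $y_i\psi$ start with distinct letters, whence $v=u$.
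\end{proof}

\begin{Lemma}\label{lem:path}
Let $u$ be unavoidable and let $(u,v)$ be tight. Then $v$ is non-empty and $\con(v)\subseteq\con(u)$. Suppose that the letters of $u$ are the edges of a directed graph in which $u$ is a walk. Then $v$ is a walk with the same initial and terminal vertices as $u$.
\end{Lemma}
\begin{proof}
Let $u\psi_0$ be a factor of $Z_n$. We may assume that $\psi_0$ sends all letters outside $\con(u)$ to $x_{n+1}$. The equality $u\psi_0=v\psi_0$ then gives the first claim.

Fix a vertex $p$. For $y\in\con(u)$, obtain $y\psi$ from $y\psi_0\eta$ by removing the initial $x_1$ if the edge $y$ starts at $p$, and by appending $x_1$ if $y$ ends at $p$. As $u$ is a walk, $u\psi$ is a factor of $(u\psi_0\eta)x_1$, and hence of $Z_{n+1}$. Thus $v\psi=u\psi$.

Now $y\psi$ ends with $x_1$ exactly if $y$ ends at $p$, and $y\psi$ starts with $x_1$ exactly if $y$ does not start at $p$. Since $x_1$ alternates with the other letters in $v\psi$, for each two-letter factor $yz$ of $v$ the edge $y$ ends at $p$ if and only if $z$ starts at $p$. Comparing the first letters and the last letters of $u\psi$ and $v\psi$, we see that $v$ starts (ends) at $p$ if and only if $u$ does. As $p$ was arbitrary, we are done.
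\end{proof}

For a set $D$ of letters, let $w_D$ be the word obtained from $w$ by deleting all letters in $D$.

\begin{Lemma}\label{lem:delete}
Let $C$ and $D$ be disjoint sets of letters and $u$ a word with $u_D$ non-empty. Suppose that for each two-letter factor $yz$ of $u$, we have $y\in D$ if and only if $z\in C$. If $u_D$ is unavoidable, then so is $u$. If $(u,v)$ is tight, then so is $(u_D,v_D)$.
\end{Lemma}
\begin{proof}
Let $\psi_0$ be any substitution such that $u_D\psi_0$ is a factor of some $Z_n$. Put $y\psi:=x_1$ for $y\in D$. For $y\in C$, let $y\psi$ be $y\psi_0\eta$ without its initial $x_1$. For all other letters, put $y\psi:=y\psi_0\eta$. By the assumption on $u$, the word $u\psi$ is a factor of $(u_D\psi_0\eta)x_1$, and hence of $Z_{n+1}$. This proves the first claim.

If $(u,v)$ is tight, then $u\psi=v\psi$. Erasing $x_1$ and replacing each $x_{t+1}$ by $x_t$ turns this equality into $u_D\psi_0=v_D\psi_0$.
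\end{proof}

\subsection{Towers yield isoterms}
A non-empty word is \emph{$k$-chained} if it is a product, with repetitions allowed, of at most $k$ linear words with pairwise disjoint contents. We call these linear words its \emph{pieces}. Deleting some letters of the alphabet from a $k$-chained word leaves a word that is $k$-chained or empty.

\begin{Prop}\label{prop:chained}
Let $\theta\colon B^+\to A^+$ be a $k$-tower and $b\in B$. Let $U$ be a $k$-chained word and $\lambda\colon\con(U)\to A$ a map such that $U\lambda$ is a factor of $b\theta$. Then $U$ is unavoidable, and $W\lambda=U\lambda$ for every tight pair $(U,W)$.
\end{Prop}

Note that $W\lambda$ is defined, by Lemma~\ref{lem:path}, once $U$ is known to be unavoidable.

\begin{proof}
We use induction on the number of rigid factors of $\theta$. If there are none, then $U$ is a letter and Lemma~\ref{lem:linear} applies. Otherwise $\theta=\theta'\gamma$, where $\theta'$ has fewer factors and $\gamma$ is $k$-rigid with blocks of length $\ell$. Fix an occurrence of $U\lambda$ in $(b\theta')\gamma$.

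By the column of a letter $y$ of $U$ we mean the column of $y\lambda$. Along $U$, the columns increase by $1$ modulo $\ell$. For a set $J$ of columns, let $U[J]$ be the word formed by those letters of $U$ whose columns lie in $J$.

\smallskip
\emph{Step 1: choosing a column.} There are at most $k$ pieces and $k+1$ key columns. So we can choose a key column $j$ that contains no one-letter piece. If $U[j]$ is empty, then the letters of $U$ lie in distinct columns, so $U$ is linear and Lemma~\ref{lem:linear} applies. Assume that $U[j]$ is non-empty.

Each letter $y$ of $U[j]$ has a neighbor in its piece, and this neighbor stands next to $y$, on the same side, at every occurrence of $y$ in $U$. As $1<j<\ell$, the two letters lie in the same block. By (R2), all occurrences of $y$ therefore lie in blocks $a\gamma$ with one and the same letter $a$. Put $y\lambda':=a$. Then $U[j]$ is $k$-chained and $U[j]\lambda'$ is a factor of $b\theta'$. By induction, $U[j]$ is unavoidable.

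\smallskip
\emph{Step 2: passing between sets of columns.} Let $J$ be a set of columns containing $j$, let $i\in J\setminus\{j\}$, and let $i^+$ be the cyclic successor of $i$ in $J$. Lemma~\ref{lem:delete} applies to $U[J]$, with $D$ and $C$ the sets of letters in columns $i$ and $i^+$, respectively. Adding columns one at a time, we see that $U[J]$ is unavoidable for every $J$ containing $j$. In particular, $U$ is unavoidable.

Now let $(U,W)$ be tight, so that $\con(W)\subseteq\con(U)$. Deleting columns one at a time, we see that $(U[J],W[J])$ is tight for every $J$ containing $j$. By induction,
\begin{equation}\label{eq:upper}
W[j]\lambda'=U[j]\lambda'.
\end{equation}

\smallskip
\emph{Step 3: the columns of $W$.} Regard each letter in column $i$ as an edge from $i-1$ to $i$ in a graph with vertex set $\mathbb Z/\ell\mathbb Z$. By Lemma~\ref{lem:path}, $W$ is a walk with the same ends as $U$. By \eqref{eq:upper}, the two walks use column $j$ equally often. Hence $U$ and $W$ have the same length, and their letters at corresponding positions lie in the same column. It remains to show that $W[i]\lambda=U[i]\lambda$ for each column $i$. For $i=j$ this follows from \eqref{eq:upper}, since $y\lambda$ is the $j$th letter of the block $y\lambda'\gamma$.

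\smallskip
\emph{Step 4: the other columns.} Let $i>j$, and consider a graph with vertex set $A\cup\{*\}$. A letter $y$ in column $j$ is an edge from $*$ to the $i$th letter of the block $y\lambda'\gamma$. A letter $z$ in column $i$ is an edge from $z\lambda$ to $*$. The word $U[\{i,j\}]$ is a walk in this graph. By Step 2 and Lemma~\ref{lem:path}, $W[\{i,j\}]$ is a walk with the same initial vertex.

In either walk, the value $z\lambda$ of a letter $z$ in column $i$ is determined by the value $y\lambda'$ of the preceding letter $y$. If there is no preceding letter, then $z\lambda$ is the initial vertex. So \eqref{eq:upper} and Step 3 give $W[i]\lambda=U[i]\lambda$. The case $i<j$ is symmetric, with the following letter and the terminal vertex in place of the preceding letter and the initial vertex.
\end{proof}

We can now state the result of this section.

\begin{Thm}\label{thm:isoterms}
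Let $\theta\colon B^+\to A^+$ be a $k$-tower and $b\in B$.
\begin{enumerate}
\item Let $u$ be a word with at most $k$ distinct letters and $\varphi$ a substitution such that $u\varphi$ is a factor of $b\theta$. Then $u$ is unavoidable, and $u\varphi=v\varphi$ for every tight pair $(u,v)$.
\item Let $\mathsf V$ be a variety defined by identities in at most $k$ variables. If all Zimin words are isoterms for $\mathsf V$, then so is $b\theta$.
\end{enumerate}
\end{Thm}
\begin{proof}
(1) Choose a substitution $\sigma$ such that the words $y\sigma$, $y\in\con(u)$, are linear, have pairwise disjoint contents, and have the same lengths as the words $y\varphi$. Then $U:=u\sigma$ is $k$-chained, and there is a map $\lambda\colon\con(U)\to A$ with $y\sigma\lambda=y\varphi$ for all $y\in\con(u)$. By Proposition~\ref{prop:chained}, $U$ is unavoidable, and hence so is $u$. If $(u,v)$ is tight, then $\con(v)\subseteq\con(u)$ and $(U,v\sigma)$ is tight. Therefore $v\varphi=v\sigma\lambda=U\lambda=u\varphi$.

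(2) This follows from (1) and the test for isoterms in Section~\ref{sec:pre}.
\end{proof}

\section{Fusible semigroups}\label{sec:fusible}

\begin{Def}
A semigroup $\mS$ is \emph{fusible} if for every $k$ there exists $\theta\in\Theta_k$ such that $\mS$ satisfies the identities $a\theta\bumpeq a'\theta$ for all $a,a'\in Q_k$. Equivalently, $\theta\rho$ is flat for every morphism $\rho\colon Q_k^+\to\mS$.
\end{Def}

These identities are nontrivial for $a\ne a'$. We show that in the classes of interest, any nontrivial identity already forces fusibility. In the proofs we fix $k$ and write $Q$ and $\Theta$ as before.

\subsection{Semigroups of finite height}
Let $\mT$ have finite height. For a morphism $\rho\colon Q^+\to\mT$, put
\[
m(\rho):=\max\{\rk(a\rho)\mid a\in Q\}.
\]
By Lemma~\ref{lem:rank}, $m(\theta\rho)\le m(\rho)$ for all $\theta\in\Theta$. Let $\kappa$ be the tower of Lemma~\ref{lem:kappa}.

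\begin{Lemma}\label{lem:stable}
If $m(\kappa^2\rho)=m(\rho)$, then the set $Q\kappa^2\rho$ is contained in a subgroup of $\mT$.
\end{Lemma}
\begin{proof}
Choose $a\in Q$ with $\rk(a\kappa^2\rho)=m(\rho)$. Write $a\kappa=b_1\cdots b_L$, so that $L\ge2$ and $\{b_1,\dots,b_L\}=Q_0$. Put $t_i:=b_i\kappa\rho$. Then $a\kappa^2\rho=t_1\cdots t_L$, so each of the elements $t_1,\dots,t_L$ and $t_1t_2$ has rank at least $m(\rho)$.

Each of these elements lies in $(c\rho)\mT\cap\mT(c'\rho)$, and the ranks of $c\rho$ and $c'\rho$ are at most $m(\rho)$. By Lemma~\ref{lem:rank}, all of them are $\mathcal R$-related to $c\rho$ and $\mathcal L$-related to $c'\rho$. Thus they lie in one $\mathcal H$-class $H$, and $H$ is a group because it contains $t_1$, $t_2$ and $t_1t_2$. Every word in $Q\kappa$ is a word over $Q_0$, whence $Q\kappa^2\rho\subseteq H$.
\end{proof}

\begin{Thm}\label{thm:height}
Let $\mT$ be a semigroup of finite height whose subgroups are locally residually finite. For a subsemigroup $\mS$ of $\mT$, the following are equivalent:
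\begin{enumerate}
\item $\mS$ satisfies a nontrivial identity;
\item some nontrivial identity holds in all non-empty semigroups $\mS\cap H$, where $H$ runs over the subgroups of $\mT$;
\item $\mS$ is fusible.
\end{enumerate}
\end{Thm}
\begin{proof}
Only (2) $\Rightarrow$ (3) needs proof. Let $u\bumpeq v$ be an identity as in (2), and let $I$ be the set of all morphisms $Q^+\to\mS$ whose image lies in a subgroup of $\mT$. We first find $\theta\in\Theta$ such that $\theta\sigma$ is flat for all $\sigma\in I$ simultaneously.

For $\sigma\in I$, the group $G_\sigma$ generated by $Q\sigma$ is residually finite. Let $\pi\colon Q^+\to\prod_{\sigma\in I}G_\sigma$ be the morphism with components $\sigma$, and let $G$ be the group generated by $Q\pi$. Then $G$ is finitely generated and residually finite, and its subsemigroup $Q^+\pi$ satisfies $u\bumpeq v$. This subsemigroup maps onto every finite quotient of $G$, since a subsemigroup of a finite group is a subgroup. Hence $G$ itself satisfies $u\bumpeq v$. By Result~\ref{res:groups}, $G$ has polynomial growth. Lemma~\ref{lem:count} now gives $\theta\in\Theta$ with $\theta\pi$ flat, as desired.

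Put $\tau:=\theta\kappa^2$ and take any morphism $\rho\colon Q^+\to\mS$. If $m(\kappa^2\rho)=m(\rho)$, then $\kappa^2\rho\in I$ by Lemma~\ref{lem:stable}, so $\tau\rho$ is flat. Otherwise $m(\tau\rho)<m(\rho)$.

Let $N$ exceed the rank of every element of $\mT$. The numbers $m(\tau^i\rho)$, $0\le i\le N$, cannot be strictly decreasing. So $\tau^i\rho$ is flat for some $i\le N$, and then $\tau^N\rho$ is flat by \eqref{eq:persist}. The tower $\tau^N$ does not depend on $\rho$, whence $\mS$ is fusible.
\end{proof}

\subsection{Matrices over commutative rings}
For a semigroup $\mS$, let $\Omega$ be the set of all morphisms $Q^+\to\mS$. The \emph{generic morphism} of $\mS$ is the morphism $Q^+\to\mS^\Omega$ whose components are the members of $\Omega$. Two words over $Q$ have the same image under it exactly if they form an identity of $\mS$.

\begin{Prop}\label{prop:matrices}
A semigroup $\mS$ of $d\times d$ matrices over a commutative ring $C$ is fusible whenever it satisfies a nontrivial identity.
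\end{Prop}
\begin{proof}
Let $\rho$ be the generic morphism of $\mS$. The semigroup $\mF:=Q^+\rho$ satisfies the identities of $\mS$ and is a finitely generated subsemigroup of $M_d(C^\Omega)$. So its entries lie in a finitely generated commutative ring, and therefore in a commutative Artinian ring. By Lemma~\ref{lem:artinian} and Theorem~\ref{thm:height}, $\mF$ is fusible. In particular, $\theta\rho$ is flat for some $\theta\in\Theta$. This means that $\mS$ satisfies $a\theta\bumpeq a'\theta$ for all $a,a'\in Q$.
\end{proof}

\subsection{Multiplicative subsemigroups of PI-rings}
A finitely generated PI-ring need not embed into a matrix ring over a commutative ring. Its radical can, however, be crossed one layer at a time by means of $2\times2$ matrices.

\begin{Lemma}\label{lem:layer}
Let $R$ be a ring with an ideal $J$ such that $J^2=0$. Let $\rho$ be a morphism from $Q^+$ to the multiplicative semigroup of $R$ that is flat modulo $J$, and suppose that $Q^+\rho$ satisfies a nontrivial identity. Then $\theta\rho$ is flat for some $\theta\in\Theta$.
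\end{Lemma}
\begin{proof}
Write $a\rho=b+n_a$ for $a\in Q$, with a fixed $b\in R$ and $n_a\in J$. Make $J$ a module over $\mathbb Z[x,y]$ by letting $x$ and $y$ act as left and right multiplication by $b$. Let $C:=\mathbb Z[x,y]\oplus J$ be the commutative ring in which $J$ is an ideal with zero multiplication. Define $\chi\colon Q^+\to M_2(C)$ by
\[
a\chi:=\begin{pmatrix}x&n_a\\0&y\end{pmatrix}.
\]
Induction on $L$ shows that for each word $w$ of length $L$ there is $n_w\in J$ with
\[
w\rho=b^L+n_w\quad\text{and}\quad w\chi=\begin{pmatrix}x^L&n_w\\0&y^L\end{pmatrix}.
\]
Thus two words of equal length have the same image under $\chi$ if and only if they have the same image under $\rho$.

The semigroup $Q^+\rho$ satisfies a nontrivial balanced identity. Substituting words into a balanced identity gives words of equal length, so $Q^+\chi$ satisfies this identity too. By Proposition~\ref{prop:matrices}, $\theta\chi$ is flat for some $\theta\in\Theta$. The words in $Q\theta$ have equal length, whence $\theta\rho$ is flat.
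\end{proof}

\begin{Thm}\label{thm:PI}
A multiplicative subsemigroup $\mS$ of a PI-ring $R$ is fusible if and only if it satisfies a nontrivial identity.
\end{Thm}
\begin{proof}
Suppose that $\mS$ satisfies a nontrivial identity, and let $\rho$ be its generic morphism. The subring $R_0$ of $R^\Omega$ generated by $Q\rho$ is a finitely generated PI-ring; let $N$ be its nil radical. We claim that for each $i\ge1$ there is $\theta_i\in\Theta$ such that $\theta_i\rho$ is flat modulo $N^i$.

For $i=1$ this follows from Result~\ref{res:rings} and Proposition~\ref{prop:matrices}. Given $\theta_i$, apply Lemma~\ref{lem:layer} to the ring $R_0/N^{i+1}$, its ideal $N^i/N^{i+1}$, and the morphism induced by $\theta_i\rho$. This gives a tower $\theta$, and we put $\theta_{i+1}:=\theta\theta_i$.

Since $N$ is nilpotent, $\theta_i\rho$ is flat for large $i$. Hence $\mS$ is fusible. The converse is clear.
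\end{proof}

\section{The finite basis problem}\label{sec:fbp}

\subsection{The dichotomy}
We are now in a position to prove the main result.

\begin{Thm}\label{thm:main}
Let $\mS$ be a subsemigroup of
\begin{enumerate}
\item[(a)] the multiplicative semigroup of a PI-ring, for instance of a matrix ring over a commutative ring, or
\item[(b)] a semigroup of finite height whose subgroups are locally residually finite.
\end{enumerate}
If $\mS$ satisfies a nontrivial identity, then every variety $\mathsf V\subseteq\var\mS$ for which all Zimin words are isoterms has infinite axiomatic rank.

In particular, if all Zimin words are isoterms for $\mS$, then $\mS$ is finitely based if and only if it satisfies no nontrivial identity.
\end{Thm}
\begin{proof}
By Theorem~\ref{thm:PI} or Theorem~\ref{thm:height}, $\mS$ is fusible. Suppose that $\mathsf V$ is defined by identities in at most $k$ variables. Choose $\theta\in\Theta_k$ and distinct letters $a,a'\in Q_k$ such that $\mS$ satisfies $a\theta\bumpeq a'\theta$. This nontrivial identity holds in $\mathsf V$. But $a\theta$ is an isoterm for $\mathsf V$ by Theorem~\ref{thm:isoterms}(2), a contradiction.

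For the last claim, take $\mathsf V=\var\mS$ and note that a semigroup without nontrivial identities has the empty basis.
\end{proof}

The hypothesis on Zimin words is often easy to check. For instance, it holds for every monoid divided by one of the five-element Rees matrix semigroups $\mathcal A_2$ and $\mathcal B_2$; see \cite[Lemma 3.7]{Sapir} and \cite[Corollary 4.5]{AV}. This gives the following.

\begin{Cor}
Let $\mathcal M$ be a monoid of matrices over a commutative ring. If $\mathcal A_2$ or $\mathcal B_2$ divides $\mathcal M$, then $\mathcal M$ is finitely based if and only if it satisfies no nontrivial identity.
\end{Cor}

\begin{Rmk}
The hypothesis on Zimin words cannot be omitted, as commutative semigroups show. Theorem~\ref{thm:main} makes no claim when some Zimin word fails to be an isoterm, and both answers occur in that case. For example, the group of unitriangular $3\times3$ integer matrices satisfies $Z_3\bumpeq x_2x_1^2x_3x_1^2x_2$ and is non-finitely based as a semigroup by \cite[Proposition 5]{Sapir}.
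\end{Rmk}

\subsection{Triangular matrices}
Following \cite{HLV}, let $U^0T_n(R)$ be the monoid of all upper triangular $n\times n$ matrices over $R$ whose diagonal entries are $0$ or $1$. Let $R$ be $\mathbb Z$ or a field of characteristic zero. It is known that $U^0T_2(R)$ is finitely based \cite{CHL} and that $U^0T_3(R)$ is not \cite{Volkov}. The next theorem settles all remaining cases.

\begin{Thm}\label{thm:triangular}
Let $R$ be $\mathbb Z$ or a field of characteristic zero. For every $n\ge3$, the monoid $U^0T_n(R)$ is non-finitely based.
\end{Thm}
\begin{proof}
Put $\mS:=U^0T_n(R)$ and let $K$ be the field of fractions of $R$. A subgroup $H$ of $M_n(K)$ acts faithfully, by invertible operators, on the image $E$ of its identity element. The members of $\mS\cap H$ preserve the flag cut out on $E$ by the standard flag, and all their eigenvalues on $E$ equal $1$. So $\mS\cap H$ embeds into a nilpotent group of class less than $n$. By Result~\ref{res:groups}(3), Lemma~\ref{lem:artinian} and Theorem~\ref{thm:height}, $\mS$ satisfies a nontrivial identity.

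It remains to check that all Zimin words are isoterms for the subsemigroup $U^0T_3(\mathbb Z)$ of $\mS$. This is known \cite{Volkov}, and we recall a short argument. All identities of this monoid are balanced. Let $Z_m\bumpeq w$ be a nontrivial one with $m$ minimal; then $m\ge2$. Substituting the identity matrix for $x_1$ and using minimality, we see that $w$ and $Z_m$ become equal when $x_1$ is deleted. As the identity is balanced and nontrivial, $w$ has the factor $x_1^2$. Now substitute
\[
\begin{pmatrix}1&1&0\\0&0&1\\0&0&1\end{pmatrix}\ \text{ for $x_1$}\qquad\text{and}\qquad\diag(1,0,1)\ \text{ for all other letters.}
\]
The upper right entry of the value of a word is the number of occurrences of the factor $x_1^2$ in it. This is zero for $Z_m$ and positive for $w$, a contradiction. Thus Theorem~\ref{thm:main} applies.
\end{proof}

\begin{Rmk}\label{rmk:fibonacci}
For $n\ge4$, the nil semigroups in $\var U^0T_n(\mathbb Z)$ are not all locally finite. Indeed, every identity of the unitriangular $4\times4$ integer matrices preserves the number of occurrences of each scattered subword of length at most $3$. For a word $w$ of length $L$ over $\{a,b\}$, let $f_i$ be the number of $a$'s among its first $i$ letters. These subword counts determine
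\[
\sum_{i=1}^L(f_i-\alpha i-\beta)^2
\]
for all real $\alpha$ and $\beta$. If $w$ is a factor of the Fibonacci word, then for suitable $\alpha$ and $\beta$ each $f_i$ is the unique integer nearest to $\alpha i+\beta$ \cite[Chapter 2]{Lothaire}. So $w$ is the only word of length $L$ that minimizes the sum, and hence $w$ is an isoterm.

Consequently, the Rees quotient of $\{a,b\}^+$ over the ideal of non-factors of the Fibonacci word belongs to the variety. This quotient is infinite. The fourth power of each of its elements is zero, since the Fibonacci word has no factor that is a fourth power.
\end{Rmk}

\subsection{Semigroup identities of groups}
Isbell \cite{Isbell} observed that the semigroup identities of a group may lack a finite basis even when its group identities have one. Sapir \cite[Proposition 5]{Sapir} proved that a nilpotent group is finitely based as a semigroup if and only if it is abelian or of finite exponent. We extend this to a classification that covers, in particular, all finitely generated linear groups.

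\begin{Lemma}\label{lem:nonnilpotent}
If $\mS$ has an element of infinite order and $\var\mS$ contains a finite non-nilpotent group, then all Zimin words are isoterms for $\mS$.
\end{Lemma}
\begin{proof}
We use the structure of minimal non-nilpotent groups \cite[9.1.9]{Robinson}. It shows that $\var\mS$ contains the group of all matrices $\left(\begin{smallmatrix}\omega^i&\beta\\0&1\end{smallmatrix}\right)$, where $\beta$ runs over a finite field of some characteristic $p$ and $\omega$ is an element of that field of multiplicative order $\ell\ge2$.

Let $\mS$ satisfy $Z_n\bumpeq w$. This identity is balanced. The \emph{state} of a word over $\{x_1,\dots,x_n\}$ is the vector in $(\mathbb Z/\ell\mathbb Z)^n$ that counts its letters modulo $\ell$. For a state $g$ and a letter $y$, let $\nu_w(g,y)$ be the number of occurrences of $y$ in $w$ that are preceded by a prefix of state $g$.

Fix $y$ and $\xi\in(\mathbb Z/\ell\mathbb Z)^n$. Substitute for each $x_i$ the matrix with upper left entry $\omega^{\xi_i}$, taking $\beta=1$ if $x_i=y$ and $\beta=0$ otherwise. The upper right entry of the value of $w$ is $\sum_g\nu_w(g,y)\,\omega^{\langle\xi,g\rangle}$. The characters $\xi\mapsto\omega^{\langle\xi,g\rangle}$ are distinct, and hence linearly independent. Therefore
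\[
\nu_w(g,y)\equiv\nu_{Z_n}(g,y)\pmod p\quad\text{for all $g$ and $y$.}
\]

Distinct prefixes of $Z_n$ have distinct states. This follows by induction on $n$, because the last coordinate of the state tells whether the prefix contains $x_n$. So $\nu_{Z_n}$ takes only the values $0$ and $1$, whence $\nu_w\ge\nu_{Z_n}$. Both functions sum to the common length of the two words, so they are equal. Thus the state of a prefix determines the next letter in the same way in $w$ as in $Z_n$, and $w=Z_n$.
\end{proof}

\begin{Thm}\label{thm:groups}
A finitely generated residually finite group $G$ has a finite basis of semigroup identities if and only if $G$ is finite, or abelian, or not nilpotent-by-finite.
\end{Thm}
\begin{proof}
Finite groups are finitely based by the Oates--Powell theorem \cite{OP}; in a group of finite exponent, inverses can be rewritten as positive powers. The abelian case is clear. If $G$ is not nilpotent-by-finite, then it satisfies no nontrivial semigroup identity by Result~\ref{res:groups}(1).

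Now let $G$ be infinite, non-abelian and nilpotent-by-finite. Then $G$ has an element of infinite order. If $G$ is nilpotent, it is non-finitely based by Sapir's result quoted above. Otherwise $G$ has a finite non-nilpotent quotient. Indeed, if all finite quotients were nilpotent, then $G$ would be polycyclic, and hence nilpotent by Hirsch's theorem \cite[5.4.18]{Robinson}. By Lemma~\ref{lem:nonnilpotent}, all Zimin words are isoterms for $G$. Substituting suitable powers of the variables into the identity of Result~\ref{res:groups}(3) gives a nontrivial identity of $G$. Groups have finite height, so Theorem~\ref{thm:main}(b) applies.
\end{proof}

\subsection{Adding unary operations}
An \emph{involution} on a semigroup is a unary operation ${}^*$ with $(xy)^*=y^*x^*$ and $(x^*)^*=x$. Involutory identities are pairs of words over the letters $x_i$ and $x_i^*$.

\begin{Thm}\label{thm:involution}
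Let $\mS$ be as in Theorem~\textup{\ref{thm:main}} and satisfy a nontrivial semigroup identity. Let ${}^*$ be an involution on $\mS$. If no nontrivial involutory identity $Z_n\bumpeq w$ holds in $\mS$, then $\mS$ is non-finitely based as an involutory semigroup.
\end{Thm}
\begin{proof}
Suppose that $\Sigma$ is a basis of involutory identities in at most $k$ variables. We may assume that $\Sigma$ is closed under interchanging the two sides and under applying ${}^*$ to both sides. Since $\mS$ is fusible, it suffices to show that no application of $\Sigma$ changes a word $a\theta$ with $a\in Q_k$ and $\theta\in\Theta_k$.

Let $u\bumpeq v$ belong to $\Sigma$, and let $\varphi$ be an involutory substitution such that $u\varphi$ is a factor of $a\theta$. As $u\varphi$ has no starred letters, no variable occurs in $u$ both with and without a star. Interchanging some variables with their starred copies, we may assume that $u$ has no starred letters. Then neither do the words $y\varphi$ with $y\in\con(u)$.

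By Theorem~\ref{thm:isoterms}(1), $u\psi$ is a factor of a Zimin word for some substitution $\psi$ of $X^+$. For every such $\psi$, our hypothesis gives $v\psi=u\psi$. Hence $v$ has no starred letters and $(u,v)$ is tight. Then $\con(v)\subseteq\con(u)$, and $u\varphi=v\varphi$ by Theorem~\ref{thm:isoterms}(1).
\end{proof}

\begin{Cor}
Let $R$ be $\mathbb Z$ or a field of characteristic zero, and let $n\ge3$. Then $U^0T_n(R)$ is non-finitely based as an involutory semigroup under reflection in the secondary diagonal.
\end{Cor}
\begin{proof}
Substitute $e:=\diag(1,0,\dots,0)$ for all variables. Then $Z_m$ takes the value $e$, while a word with a starred letter takes the value $e^*$ or $0$. So in any identity $Z_m\bumpeq w$ the word $w$ has no starred letters. The proof of Theorem~\ref{thm:triangular} now shows that Theorem~\ref{thm:involution} applies.
\end{proof}

Finally, towers can be used even when there are no nontrivial semigroup identities. If $K$ is a field, then some power of each $x\in M_d(K)$ lies in a subgroup. Let $e$ be the identity element of that subgroup. The \emph{Drazin inverse} $x'$ is the inverse of $xe$ in the maximal subgroup at $e$. If $x$ itself lies in a subgroup, then $x''=x$.

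\begin{Thm}
For every field $K$ and every $d\ge2$, the identities of $M_d(K)$ that involve multiplication and the Drazin inverse have no finite basis.
\end{Thm}
\begin{proof}
Suppose that there is a basis in at most $k$ variables. Let $N$ exceed the rank of every element of $M_d(K)$, in the sense of Section~\ref{sec:pre}, and put $w:=a\kappa^{2N}$ for some $a\in Q_k$. For each morphism $\rho\colon Q_k^+\to M_d(K)$ there is $i<N$ with $m(\kappa^{2i+2}\rho)=m(\kappa^{2i}\rho)$. By Lemma~\ref{lem:stable}, $Q_k\kappa^{2i+2}\rho$ lies in a subgroup, and hence so does $w\rho$. Thus $M_d(K)$ satisfies $w\bumpeq w''$.

We show that no identity $u\bumpeq v$ of the basis, read in either direction, changes $w$. If an instance of $u$ is a factor of $w$, then $u$ is a plain word, and it is unavoidable by Theorem~\ref{thm:isoterms}(1). The semigroup $M_d(K)$ contains the Brandt monoid $\mathcal B_2^1$, on which $x'=x^2$, and all Zimin words are isoterms for $\mathcal B_2^1$ \cite[Lemma 3.7]{Sapir}.

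If $v$ involved the operation ${}'$, then replacing ${}'$ by squaring would give an identity of $\mathcal B_2^1$ between a Zimin word and a word containing a square. This is impossible, because Zimin words are square-free. So $v$ is a plain word, the pair $(u,v)$ is tight, and Theorem~\ref{thm:isoterms}(1) shows that $w$ is unchanged. Hence $w\bumpeq w''$ does not follow from the basis, a contradiction.
\end{proof}

Residual finiteness entered the proof of Theorem~\ref{thm:main}(b) only through the growth of groups. It is natural to ask whether it is needed.

\begin{Problem}
Let $\mS$ be a semigroup of finite height that satisfies a nontrivial identity and has all Zimin words as isoterms. Must $\mS$ be non-finitely based, whatever its subgroups are?
\end{Problem}

\end{document}
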